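\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Fourier decay for algorithmically random Brownian motion]
{Fourier decay for algorithmically random Brownian motion by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fouch\'e, Mukeru and Davie proved that an algorithmically random Brownian
motion maps every effective $\alpha$-Frostman measure to a measure whose
Fourier transform is $O(|u|^{-\alpha+\epsilon})$ for all $\epsilon>0$. We give
a short proof which starts from the Asarin--Pokrovskii definition of these
paths and uses no theorem about Brownian motion. One summation by parts
replaces the estimation of high moments. The proof yields the stronger bound
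$O(|u|^{-\alpha}\sqrt{\log|u|})$.
\end{abstract}

\maketitle

\section{Introduction}

\begin{quote}
\emph{\ldots it is an error to believe that rigor in the proof is the enemy of
simplicity.} (David Hilbert \cite{Hi}.)
\end{quote}

In 1950 Salem \cite{Sa} answered a question of Beurling by constructing compact
sets, of any prescribed Hausdorff dimension in $(0,1)$, which carry measures
whose Fourier transforms have the best exponent of decay that this dimension
permits. His construction was random. In 1966 Kahane \cite{Ka66} found that
Brownian motion produces such \emph{Salem sets} of its own accord. If a measure
$\theta$ on $[0,1]$ satisfies $\theta(I)\le C|I|^\alpha$ for all intervals $I$,
then for almost every Brownian path $\phi$,
\begin{equation}\label{eq:kahane}
\int_0^1 e^{iu\phi(t)}\,d\theta(t)=O\bigl(|u|^{-\alpha}\sqrt{\log|u|}\bigr),
\qquad |u|\to\infty .
\end{equation}
Kahane's proof \cite[Chapter 17]{Ka} rests on an estimate of all the even
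moments of this integral.

Twenty years later, Asarin and Pokrovskii \cite{AP} used Kolmogorov complexity
to say when an \emph{individual} path is random. Their paths, known as complex
oscillations, are the effective uniform limits of incompressible walks. They
coincide with the paths that are Martin-L\"of random for Wiener measure (see
also \cite{Fo00}). Fouch\'e, Mukeru and Davie \cite{FMD} showed that when
$\theta$ is computable, the integral in \eqref{eq:kahane} is
$O(|u|^{-\alpha+\epsilon})$ for \emph{every} complex oscillation. Their proof
has three substantial ingredients:
\begin{enumerate}
\item a version for finite walks of Kahane's moment estimate
\cite[Section 6]{FMD};
\item the strong approximation theorem of Kjos-Hanssen and Szabados \cite{KS};
\item Fouch\'e's modulus of continuity for complex oscillations \cite{Fo08}.
\end{enumerate}
We know of no other published proof. One could instead turn Kahane's estimate
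into a Martin-L\"of test, but that route requires both the moment computation
and the equivalence of the two notions of randomness.

In this paper we prove the theorem of \cite{FMD}, with Kahane's rate
\eqref{eq:kahane}, without any of these results. The observation that replaces
(1) is the following. If $\xi_1,\xi_2,\ldots$ are signs and
$z_k=e^{i\delta(\xi_1+\cdots+\xi_k)}$, then Euler's formula gives
\[
z_k-z_{k-1}\cos\delta=i\,\xi_k\,z_{k-1}\sin\delta .
\]
After a summation by parts, any weighted sum of the $z_k$ therefore becomes a
constant plus the gain of a gambler who bets on the signs $\xi_k$. The stakes
are small, so the gain is rarely large. The resulting bound is uniform in the
number of steps. We may thus use as long a walk as the definition of a complex
oscillation calls for, which removes (2). We discretise time along this walk
rather than along $\phi$, which removes (3).

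The passage from rare events to compressible words, and the use of a grid of
frequencies, are taken over from \cite{FMD}; the latter device is already in
\cite{Ka}. Writing a dependent sum as a martingale plus a small remainder is a
classical method due to Gordin \cite{Go}, and Glynn and Ormoneit \cite{GO} used
it to obtain a Hoeffding inequality for Markov chains. For oscillatory
integrals against \emph{Lebesgue} measure, martingale methods were applied by
Catellier and Gubinelli \cite{CG} and by Fraser and Sahlsten \cite{FS}. The
identity above is a discrete form of the instance of It\^o's formula used in
\cite{FS}. Our contribution is to carry this out for finite walks with
arbitrary weights, so that singular measures are covered and the definition of
a complex oscillation can be applied directly.

Section~\ref{sec:prelim} contains the definitions and two standard lemmas, with
their proofs. The main theorem and its consequence for Salem sets appear in
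Section~\ref{sec:main}. In Section~\ref{sec:finite} we state the key estimate
and apply it to walks of high complexity. The main theorem is deduced in
Section~\ref{sec:proofmain}, and the key estimate is proved in
Section~\ref{sec:proofkey}.

\section{Preliminaries from Kolmogorov complexity, geometric measure theory and
probability}\label{sec:prelim}

\subsection{Complex oscillations}

Let $K$ denote prefix-free Kolmogorov complexity. We need only its defining
property: if $M$ is a partial computable function on binary words with
prefix-free domain, then $K(M(p))\le |p|+O(1)$. Logarithms are natural unless a
base is shown.

Given signs $\xi_1,\ldots,\xi_n\in\{-1,1\}$, let $x$ be the continuous function
on $[0,1]$ with $x(0)=0$ and slope $\xi_k\sqrt n$ on $I_{k,n}=[(k-1)/n,k/n]$.
Thus
\begin{equation}\label{eq:walk}
x(k/n)=\frac{\xi_1+\cdots+\xi_k}{\sqrt n},\qquad
|x(t)-x(k/n)|\le\frac1{\sqrt n}\quad(t\in I_{k,n}).
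\end{equation}
We write $C_n$ for the set of these $2^n$ \emph{walks}, and $c(x)$ for the
binary word that lists the signs of $x$. The uniform probability on $C_n$ is
denoted by $P$. Under $P$ the signs are independent and fair.

\begin{defi}[\cite{AP}]
A sequence of walks $x_n\in C_n$, $n\ge1$, is \emph{complex} if
$K(c(x_n))\ge n-d$ for some constant $d$ and all $n$. We call $\phi\in C[0,1]$
a \emph{complex oscillation} if there are a complex sequence $(x_n)$ and a
computable $f:\mathbb N\to\mathbb N$ such that, for all $m\ge1$,
\begin{equation}\label{eq:conv}
\|\phi-x_n\|_\infty\le 1/m\quad\text{whenever } n\ge f(m).
\end{equation}
\end{defi}

The next lemma is the usual counting argument; compare \cite[Section 4]{FMD}.

\begin{lem}\label{lem:count}
Let $(x_n)$ be complex and let $m\mapsto n(m)$ be computable. Suppose that the
sets $A_m\subset C_{n(m)}$, $m\ge2$, are computably enumerable uniformly in
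$m$, and that $P(A_m)\le4/m^3$. Then $x_{n(m)}\notin A_m$ for all large $m$.
\end{lem}

\begin{proof}
Put $n=n(m)$ and $\ell=\lfloor\log_2m\rfloor$, so that $A_m$ has at most
$2^{n-3\ell+2}$ elements. Describe $x\in A_m$ by $\ell$ zeros, then the
$\ell+1$ binary digits of $m$, and then the position of $x$ in the enumeration
of $A_m$, written with exactly $n-3\ell+2$ bits. The first two parts determine
$m$, and hence the length of the third, so these descriptions form a
prefix-free set. Therefore $K(c(x))\le n-\ell+O(1)$. For $x=x_n$ this forces
$\ell\le d+O(1)$.
\end{proof}

\subsection{Frostman measures and Salem sets}

\begin{defi}
Let $0<\alpha\le1$. A Borel probability measure $\theta$ on $[0,1]$ is an
\emph{$\alpha$-Frostman measure with constant $C$} if $\theta(I)\le C|I|^\alpha$
for every interval $I$. It is \emph{effective} if the masses of the dyadic
intervals are uniformly computable real numbers.
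\end{defi}

In \cite{FMD} the inequality is imposed on dyadic intervals only. This changes
$C$ by a factor of at most $3$. A Frostman measure has no atoms, so endpoints
of intervals play no role. We do not assume that $\alpha$ or $C$ is computable.

The \emph{Fourier dimension} $\dim_fF$ of a compact set $F\subset\mathbb R$ is
the supremum of the $s\in[0,1]$ for which $F$ carries a probability measure
$\nu$ with $\int e^{iuy}\,d\nu(y)=O(|u|^{-s/2})$. It never exceeds the
Hausdorff dimension $\dim_hF$ \cite[Chapter 12]{Ma}. When the two are equal and
positive, $F$ is a \emph{Salem set}. Following \cite{FMD}, we say that the
dimension $\beta>0$ of a compact set $E\subset[0,1]$ is \emph{effectively
witnessed} if $E$ carries an effective $\alpha$-Frostman measure for every
rational $\alpha\in(0,\beta)$.

\subsection{Betting on fair signs}

Our only probabilistic tool is the simplest case of the Azuma--Hoeffding
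inequality \cite{Az,Ho}.

\begin{lem}\label{lem:azuma}
Let $\xi_1,\ldots,\xi_n$ be independent fair signs and let
$Y=\sum_k\xi_kw_k$, where $w_k$ is a complex-valued function of
$\xi_1,\ldots,\xi_{k-1}$. Suppose that $|w_k|\le r_k$ and $\sum_kr_k^2\le v$
for constants $r_k$ and $v>0$. Then, for $y>0$,
\[
P(|Y|>y)\le4e^{-y^2/(4v)} .
\]
\end{lem}

\begin{proof}
Let $\zeta\in\{\pm1,\pm i\}$ and $s>0$. The average of
$e^{s\xi_k\re(\zeta w_k)}$ over $\xi_k$ is
$\cosh(s\re(\zeta w_k))\le e^{s^2r_k^2/2}$. Averaging over
$\xi_n,\ldots,\xi_1$ in turn gives
$\mathbb E\,e^{s\re(\zeta Y)}\le e^{s^2v/2}$. By Markov's inequality with
$s=y/(v\sqrt2)$, the event $\re(\zeta Y)>y/\sqrt2$ has probability at most
$e^{-y^2/(4v)}$. If $|Y|>y$, one of these four events occurs.
\end{proof}

\section{Main results}\label{sec:main}

\begin{thm}\label{thm:main}
Let $0<\alpha\le1$, let $\theta$ be an effective $\alpha$-Frostman measure with
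constant $C$, and let $\phi$ be a complex oscillation. For all real $u$ with
$|u|$ sufficiently large,
\[
\left|\int_0^1e^{iu\phi(t)}\,d\theta(t)\right|
\le\frac{19\sqrt{C\log|u|}}{|u|^{\alpha}} .
\]
In particular, for each $\epsilon>0$ the left-hand side is at most
$2/|u|^{\alpha-\epsilon}$ when $|u|$ is sufficiently large.
\end{thm}

The last assertion is the main theorem of \cite{FMD} (Theorem 3.1 there). It
leads to the following result, which is also from \cite{FMD}.

\begin{thm}\label{thm:salem}
Let $E\subset[0,1]$ be a compact set whose Hausdorff dimension $\beta>0$ is
effectively witnessed. For every complex oscillation $\phi$, the set $\phi(E)$
is a Salem set of dimension $\min\{1,2\beta\}$.
\end{thm}

\begin{proof}
If $\theta$ is carried by $E$, then the integral in Theorem~\ref{thm:main} is
the Fourier transform of a probability measure carried by $\phi(E)$. Hence
$\dim_f\phi(E)\ge\min\{1,2\beta\}$. It remains to show that
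$\dim_h\phi(E)\le2\beta$. A H\"older map of exponent $\gamma$ multiplies
Hausdorff dimension by at most $1/\gamma$, so it suffices that $\phi$ be
H\"older of every exponent $\gamma\in(0,1/2)$. This is known from \cite{Fo08},
but it also follows from our two lemmas.

Let $(x_n)$ and $f$ be as in \eqref{eq:conv}, and put $n(m)=m(f(m)+1)$. Let
$A_m$ consist of the walks in $C_{n(m)}$ whose increment over some $I_{j,m}$
exceeds $4\sqrt{(\log m)/m}$ in modulus. Lemma~\ref{lem:azuma} with $v=1/m$
gives $P(A_m)\le m\cdot4m^{-4}$. By Lemma~\ref{lem:count} and \eqref{eq:conv},
there is a constant $D$ such that
\[
|\phi(j/m)-\phi((j-1)/m)|\le Dm^{-\gamma}\qquad(1\le j\le m).
\]
Suppose $|s-t|\le2^{-r}$, and put $t_i=2^{-i}\lfloor2^it\rfloor$ and
$s_i=2^{-i}\lfloor2^is\rfloor$. Apply the last inequality to the pair
$(s_r,t_r)$, and to the pairs $(s_{i-1},s_i)$ and $(t_{i-1},t_i)$ for $i>r$.
We obtain $|\phi(s)-\phi(t)|\le2D\sum_{i\ge r}2^{-i\gamma}=O(2^{-r\gamma})$,
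as required.
\end{proof}

The $\Pi^0_2$ family of Salem sets in \cite[Theorem 3.3]{FMD} is obtained there
by applying Theorem~\ref{thm:salem} to Cantor sets of computable ratio. That
deduction is unchanged, and we do not repeat it.

\section{Exponential sums along walks of high Kolmogorov complexity}
\label{sec:finite}

The key estimate concerns only finitely many tosses of a coin.

\begin{thm}\label{thm:key}
Let $c_1,\ldots,c_n\ge0$ have sum $1$, let $0<\delta\le1$, and put
\begin{equation}\label{eq:b}
\rho=\cos\delta,\qquad b_k=\sum_{j=k}^n\rho^{\,j-k}c_j,\qquad
b=\max_{1\le k\le n}b_k .
\end{equation}
If $\xi_1,\ldots,\xi_n$ are independent fair signs, then for all $\lambda>0$,
\[
P\left(\Bigl|\sum_{k=1}^nc_k\,e^{i\delta(\xi_1+\cdots+\xi_k)}\Bigr|
>b+\lambda\sqrt b\right)\le4e^{-\lambda^2/8}.
\]
\end{thm}

We prove this in Section~\ref{sec:proofkey}. Here we apply it to complex
sequences, at the frequencies $\sqrt m$.

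\begin{thm}\label{thm:finite}
Let $\theta$ be an effective $\alpha$-Frostman measure with constant $C$, let
$(x_n)$ be complex, and let $n(m)\ge m$ be a computable sequence of powers of
$2$. For all large $m$, with $n=n(m)$,
\[
\Bigl|\sum_{k=1}^n\theta(I_{k,n})\,e^{i\sqrt m\,x_n(k/n)}\Bigr|
\le\frac{13\sqrt{C\log m}}{m^{\alpha/2}} .
\]
\end{thm}

\begin{proof}
For $m\ge2$ take $c_k=\theta(I_{k,n})$ and $\delta=\sqrt{m/n}$, and define
$\rho$, $b_k$ and $b$ by \eqref{eq:b}. Let
\[
A_m=\Bigl\{x\in C_n:\
\Bigl|\sum_{k=1}^nc_k\,e^{i\sqrt m\,x(k/n)}\Bigr|>b+5\sqrt{b\log m}\Bigr\}.
\]
The intervals $I_{k,n}$ are dyadic, so both sides of this strict inequality are
computable real numbers, uniformly in $m$ and $c(x)$. The sets $A_m$ are
therefore uniformly computably enumerable. By \eqref{eq:walk} and
Theorem~\ref{thm:key}, $P(A_m)\le4m^{-25/8}\le4/m^3$. Lemma~\ref{lem:count}
now shows that $x_{n(m)}\notin A_m$ for all large $m$.

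It remains to bound $b$. Cut the sum defining $b_k$ into consecutive blocks of
$L=\lceil n/m\rceil$ terms, the last block possibly shorter. The $c_j$ in one
block add up to the mass of an interval of length at most $L/n\le2/m$, and so
to at most $2Cm^{-\alpha}$. Since $0<\cos\delta\le e^{-\delta^2/2}$ for
$0<\delta\le1$, we have $\rho^L\le e^{-1/2}$. Hence
\[
b\le2Cm^{-\alpha}\sum_{r\ge0}e^{-r/2}\le6Cm^{-\alpha}.
\]
As $5\sqrt6<13$, it follows that
$b+5\sqrt{b\log m}\le13\sqrt{C\log m}\;m^{-\alpha/2}$ for large $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

By complex conjugation we may assume that $u$ is positive. Let $(x_n)$ and $f$
be as in \eqref{eq:conv}, and let $n(m)$ be the least power of $2$ that is at
least $\max\{f(m),m^2\}$. Given $u\ge2$, put $m=\lfloor u^2\rfloor$ and
$n=n(m)$. Then $0\le u-\sqrt m\le1/\sqrt m$. For $t\in I_{k,n}$, relations
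\eqref{eq:conv} and \eqref{eq:walk} give
\[
|u\phi(t)-\sqrt m\,x_n(k/n)|
\le(u-\sqrt m)\|\phi\|_\infty+\sqrt m\Bigl(\frac1m+\frac1{\sqrt n}\Bigr)
\le\frac{\|\phi\|_\infty+2}{\sqrt m}.
\]
Use $|e^{iy}-e^{iy'}|\le|y-y'|$, integrate over $I_{k,n}$ and sum over $k$. By
Theorem~\ref{thm:finite}, for all large $u$,
\[
\left|\int_0^1e^{iu\phi(t)}\,d\theta(t)\right|
\le\frac{13\sqrt{C\log m}}{m^{\alpha/2}}+\frac{\|\phi\|_\infty+2}{\sqrt m}.
\]
Since $\alpha\le1$ and $m\sim u^2$, the right-hand side is asymptotic to
$13\sqrt{2C\log u}\;u^{-\alpha}$. The theorem follows because $13\sqrt2<19$.
\qed

\section{Proof of Theorem \ref{thm:key}}\label{sec:proofkey}

Put $z_0=1$ and $z_k=e^{i\delta(\xi_1+\cdots+\xi_k)}$. From
$e^{i\delta\xi_k}=\rho+i\xi_k\sin\delta$ we get
\[
z_k-\rho z_{k-1}=i\,\xi_k\,z_{k-1}\sin\delta .
\]
By \eqref{eq:b} we have $c_k=b_k-\rho b_{k+1}$, where $b_{n+1}=0$. Summation by
parts gives
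\[
\sum_{k=1}^nc_kz_k=\rho b_1+\sum_{k=1}^nb_k(z_k-\rho z_{k-1})
=\rho b_1+\sum_{k=1}^n\xi_kw_k,\qquad w_k=i\,b_kz_{k-1}\sin\delta .
\]
Here $0\le\rho b_1\le b$. The stake $w_k$ depends only on
$\xi_1,\ldots,\xi_{k-1}$, and its modulus is the constant $r_k=b_k\sin\delta$.
Summing geometric series in \eqref{eq:b}, we find that
$\sum_kb_k\le\sum_jc_j/(1-\rho)=1/(1-\rho)$. Consequently
\[
\sum_{k=1}^nr_k^2\le(1-\rho^2)\,b\sum_{k=1}^nb_k\le(1+\rho)\,b\le2b .
\]
Lemma~\ref{lem:azuma}, with $v=2b$ and $y=\lambda\sqrt b$, completes the proof.
\qed

\end{document}
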